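# A short proof of global well-posedness for the one-dimensional heat-conducting compressible Navier–Stokes equations with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Li proved that the one-dimensional Navier–Stokes equations for an ideal gas with constant viscosity and heat conductivity have a unique global strong solution for large compatible $H^2$ data, even if the density vanishes in places. We give a short, self-contained proof. The main step is a duality estimate for a primitive of the total energy, which bounds the viscous dissipation with no upper bound on the Jacobian and no regularity of the density. One linear lemma then yields local existence, uniqueness and the top-order estimate, directly in the presence of vacuum. Existence and uniqueness are obtained for bounded measurable densities as well.

## 1. Introduction

Let $I=(0,L)$, let $\mu,\kappa,R,c_v$ be positive constants, and let $\varrho=\varrho(y)\ge0$ be the initial density. In the Lagrangian coordinate $y$ of the flow map, the Jacobian $J$, the velocity $v$ and the temperature $\theta$ satisfy

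$$
J_t=v_y,\qquad \varrho v_t=G_y,\qquad c_v\varrho\theta_t=q_y+v_yG, \tag{1}
$$

where

$$
P=R\varrho\theta,\qquad G=\frac{\mu v_y-P}{J},\qquad q=\frac{\kappa\theta_y}{J}.
$$

The density at time $t$ is $\varrho/J$ and the pressure is $P/J$. The ends are fixed and insulated:

$$
v=q=0\ \text{ at } y=0,L,\qquad (J,v,\theta)|_{t=0}=(1,v_0,\theta_0). \tag{2}
$$

**Theorem 1** (Li [6, Theorem 1.1]). *Let $\varrho,v_0,\theta_0\in H^2(I)$, with $\varrho\ge0$, $\varrho\not\equiv0$, $\theta_0\ge0$, and $v_0=\theta_0'=0$ at $y=0,L$. Suppose that, for some $g,h\in L^2(I)$,*

$$
\mu v_0''-R(\varrho\theta_0)'=\sqrt\varrho\,g,\qquad
\kappa\theta_0''+\mu(v_0')^2-Rv_0'\varrho\theta_0=\sqrt\varrho\,h .
$$

*Then (1)–(2) has a unique global solution such that $J>0$ and $\theta\ge0$ on $[0,L]\times[0,\infty)$ and, for every $T<\infty$,*

$$
\begin{gathered}
J\in C([0,T];H^2),\qquad J_t\in L^2(0,T;H^2),\\
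v,\theta\in C([0,T];H^2)\cap L^2(0,T;H^3),\qquad v_t,\theta_t\in L^2(0,T;H^1).
\end{gathered}
$$

We follow the numbering of the arXiv version of [6]. The first compatibility condition is misprinted in the statement there, and the form above is the one used in its proof. The assumption $\varrho\not\equiv0$ is implicit in [6], whose constants contain $1/\|\varrho\|_\infty$. It is necessary for uniqueness: if $\varrho\equiv0$, then $(1,0,\theta(t))$ solves (1) for any function $\theta(t)$.

### Previous results

Kazhikhov and Shelukhin [5] proved global well-posedness for densities bounded away from zero. Discontinuous data without vacuum were treated by Zlotnik and Amosov [11] and by Chen, Hoff and Trivisa [1]. With vacuum, Cho and Kim [2] proved local well-posedness under compatibility conditions. Wen and Zhu [10] obtained global solutions when the conductivity grows with the temperature. The case of constant conductivity is Li's theorem. For recent work on temperature-dependent coefficients with vacuum, see [8].

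The simplest proof of Theorem 1 known to me is the original one. It applies the global theorem of [5] to the density $\varrho+\varepsilon$, proves uniform estimates in nine further propositions, passes to the limit by compactness, and proves uniqueness separately. Its central step estimates $\|J\|_\infty$, $\int\varrho v^4$ and $\int\varrho(c_v\theta+v^2/2)^2$ simultaneously, through a weighted interpolation inequality that involves $\|\varrho'\|_\infty$. The later work of Li and Xin [7] on the line also estimates these three quantities, again for Lipschitz densities.

### What is new

1. **A duality estimate replaces the central step.** One integration by parts, identity (9) below, leads to a bound on $\iint(\varrho\theta^2+v_y^2/J)$ in terms of the mass, the energy and $\|\varrho\|_\infty$. The weighted interpolation inequality, the $v^4$ estimate and the estimate of the squared total energy are not needed. The upper bound on $J$ becomes a consequence.

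2. **One linear lemma gives local existence, uniqueness and the top-order estimate.** We do not use the global theorem of [5], any nonlinear local existence theorem, an approximate nonlinear system, or the Aubin–Lions lemma.

3. **No a priori estimate contains a space derivative of $J$ or $\varrho$.** The $H^2$ and $H^3$ regularity is read off from the equations at the end. As a by-product, existence and uniqueness hold for $\varrho\in L^\infty$ (Theorem 2).

Several ingredients are borrowed. Formula (7) is a version of the representation formula of [5]. The use of $J$ as an unknown and the energy identity for $G$ are as in [6]. The duality estimate adapts an idea of Pierre and Schmitt [9] for reaction–diffusion systems. Solving by contraction in Lagrangian variables is a familiar method; see for example [3].

Apart from elementary functional analysis, the only result we quote is the embedding

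$$
L^2(0,T;H^3)\cap H^1(0,T;H^1)\subset C([0,T];H^2) \tag{3}
$$

from [4, §5.9.2, Theorem 4].

## 2. Setting

Replacing $(\varrho,\theta,R,\kappa)$ by $(\varrho/\mu,\ c_v\theta,\ R/c_v,\ \kappa/(\mu c_v))$, we may take $\mu=c_v=1$. Until Section 7 we assume only that

$$
0\le\varrho\in L^\infty(I),\qquad M:=\int\varrho>0 .
$$

Integrals without limits are over $I$. We write $\|\cdot\|_p$ for the $L^p(I)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $L^pX$ for mixed norms on $(0,T)\times I$, with time first.

For any weight $\omega\ge0$ with $0<\int\omega<\infty$,

$$
\|f\|_\infty\le\frac{|\int\omega f|}{\int\omega}+\|f_y\|_1. \tag{4}
$$

Taking $\omega=\varrho$ gives

$$
\|f\|_\infty+\|f\|_{H^1}\le C\big(\|\sqrt\varrho f\|+\|f_y\|\big). \tag{5}
$$

Let $\mathcal A$ and $\mathcal B$ be the spaces of functions on $I\times(0,T)$ with the norms

$$
\|f\|_{\mathcal A}=\|f\|_{L^\infty L^\infty}+\|f_t\|_{L^2L^2},\qquad
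\|f\|_{\mathcal B}=\|f\|_{L^\infty L^\infty}+\|f_t\|_{L^2L^\infty}.
$$

Both are Banach algebras and $\mathcal B\subset\mathcal A$, with constants independent of $T$. Their elements are continuous from $[0,T]$ to $L^2$.

A **solution** on $[0,T]$ is a triple satisfying (1) and the boundary conditions in (2), with

$$
v,\theta\in H^1(0,T;H^1),\qquad J>0,\qquad J,\ 1/J,\ v_y,\ \theta_y\ \text{ bounded}.
$$

For a solution we have $J,1/J\in\mathcal B$ and $v_y,\theta_y,P,G,q\in\mathcal A$, and (1) gives $G,q\in L^2H^1$. This gives meaning to the boundary condition on $q$ and justifies the computations below. Any solution with the regularity in Theorem 1 is a solution in this sense.

A state $(J_0,v_0,\theta_0)$, with associated $P_0,G_0,q_0$, is **$K$-admissible** if

$$
\begin{gathered}
G_0'=\sqrt\varrho\,g,\qquad q_0'+v_0'G_0=\sqrt\varrho\,h,\qquad v_0=q_0=0\ \text{ at } y=0,L,\\
K^{-1}\le J_0\le K,\qquad \|v_0\|_{W^{1,\infty}},\ \|\theta_0\|_{W^{1,\infty}},\ \|g\|,\ \|h\|\le K
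\end{gathered}
$$

for some $g,h$. It is **admissible** if this holds for some $K$. The data of Theorem 1 are admissible.

**Theorem 2.** *Let $0\le\varrho\in L^\infty$ with $\int\varrho>0$, and let $(1,v_0,\theta_0)$ be admissible with $\theta_0\ge0$. Then, for every $T<\infty$, problem (1)–(2) has exactly one solution on $[0,T]$. It satisfies $\theta\ge0$ and $\sqrt\varrho\,v_t,\sqrt\varrho\,\theta_t\in L^\infty L^2$.*

We prove Theorem 2 in Sections 3–6 and deduce Theorem 1 in Section 7.

## 3. The basic estimates

**Proposition 3.** *Let the data be as in Theorem 2 and let $T\le T_0<\infty$. Every solution of (1)–(2) on $[0,T]$ satisfies $\theta\ge0$ and*

$$
C^{-1}\le J\le C,\qquad \sup_{t\le T}\big(\|v_y\|+\|G\|+\|P\|\big)+\|v_y\|_{L^2L^\infty}\le C,
$$

*where $C$ depends only on $R,\kappa,L,\varrho,v_0,\theta_0$ and $T_0$.*

*Proof.* **Step 0: sign and conservation laws.** Test the temperature equation with $\theta_-=\min(\theta,0)$:

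$$
\frac12\frac d{dt}\int\varrho\theta_-^2+\kappa\int\frac{|\partial_y\theta_-|^2}{J}
=\int\frac{v_y^2\theta_- -R\varrho v_y\theta_-^2}{J}
\le R\Big\|\frac{v_y}J\Big\|_\infty\int\varrho\theta_-^2 .
$$

By Gronwall's inequality, $\sqrt\varrho\,\theta_-=0$ and $\partial_y\theta_-=0$. Hence $\theta\ge0$ by (5).

The specific total energy $\mathcal E=\theta+v^2/2$ satisfies $\varrho\mathcal E_t=(q+vG)_y$. Together with $J_t=v_y$, this gives

$$
\int J=L,\qquad \int\varrho\mathcal E=E,\qquad 0\le\int P\le RE, \tag{6}
$$

where $E$ is the initial energy.

**Step 1: the lower bound on $J$.** Let $\Psi=\int_0^tG\,ds$. Then $\Psi_y=\varrho(v-v_0)$, so $\|\Psi_y\|_1\le2\sqrt{2ME}$. Moreover,

$$
\frac d{dt}\int J\Psi=\int v_y\Psi+\int(v_y-P)=-\int\varrho v(v-v_0)-\int P,
$$

which is bounded by (6). Thus (4) with $\omega=J$ gives $|\Psi|\le C$. Solving the linear ODE $J_t=GJ+P$, we find

$$
J=e^{\Psi}\Big(1+\int_0^te^{-\Psi}P\,ds\Big). \tag{7}
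$$

Since $P\ge0$, it follows that

$$
C^{-1}\le J\le C+C\int_0^t\|\theta\|_\infty\,ds. \tag{8}
$$

**Step 2: the duality estimate.** Put

$$
\Phi(y,t)=\int_0^y\varrho\Big(\mathcal E-\frac EM\Big)dz,\qquad
w=\kappa\theta+\frac{v^2}2,\qquad D=\int\frac{v_y^2}{J}.
$$

By (6), $|\Phi|\le E$ and $\Phi$ vanishes at both ends. The energy equation gives

$$
J\Phi_t=J(q+vG)=w_y-vP .
$$

Multiply by $\Phi$ and integrate by parts:

$$
\frac12\frac d{dt}\int J\Phi^2+\int\varrho\,\mathcal E w
=\frac EM\int\varrho w+\frac12\int v_y\Phi^2-\int vP\Phi . \tag{9}
$$

By (6), we have $\int\varrho w\le C$, $\|P\|_1\le C$ and $\|v\|_\infty\le\|v_y\|_1\le\sqrt{LD}$. So the right side of (9) is at most $C(1+\sqrt D)$. Since $\mathcal Ew\ge\kappa\theta^2$,

$$
\int_0^T\!\!\int\varrho\theta^2\le C+C\int_0^T\sqrt D\,dt .
$$

On the other hand, testing the momentum equation with $2v$ and using $J\ge C^{-1}$ gives

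$$
\frac d{dt}\int\varrho v^2+2D=2\int\frac{Pv_y}J\le D+C\int\varrho\theta^2 .
$$

Hence $\int_0^TD\,dt\le C+C\int_0^T\sqrt D\,dt$, and Young's inequality yields

$$
\int_0^TD\,dt\le C. \tag{10}
$$

So far the constants depend on the data only through $M$, $E$ and $\|\varrho\|_\infty$.

**Step 3: stress and temperature.** Let

$$
X=\int JG^2,\qquad \alpha=\|\sqrt\varrho\,v_t\|,\qquad \beta=\|\sqrt J\,q\|.
$$

Apply (4) to $G$ with $\omega=J$, and to $\theta$ with $\omega=\varrho$. Using $\int JG=-\int P$, (6) and the Cauchy–Schwarz inequality, we obtain

$$
\|G\|_\infty\le C(1+\alpha),\qquad \|\theta\|_\infty\le C(1+\beta),\qquad \|v_yG\|_1\le\sqrt{DX}. \tag{11}
$$

Testing the temperature equation with $\theta$ gives

$$
\frac12\frac d{dt}\int\varrho\theta^2+\frac{\beta^2}\kappa=\int v_yG\theta\le C\sqrt{DX}\,(1+\beta).
$$

Next, $(JG)_t=v_{yt}-P_t=(v_t-Rq)_y-Rv_yG$, and $v_t-Rq$ vanishes at both ends. Test this with $G$, and use $G_y=\varrho v_t$ and $\varrho/J\le C$:

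$$
\frac12X'+\alpha^2=R\int\varrho v_tq-\Big(R+\frac12\Big)\int v_yG^2
\le C\alpha\beta+C\sqrt{DX}\,(1+\alpha).
$$

By Young's inequality, these two estimates become

$$
\frac d{dt}\int\varrho\theta^2+\frac{\beta^2}\kappa\le C(1+DX),\qquad
X'+\alpha^2\le C_1\beta^2+C(1+DX).
$$

Add $\kappa(C_1+1)$ times the first to the second. Gronwall's inequality and (10) give

$$
\sup_{t\le T}\Big(X+\int\varrho\theta^2\Big)+\int_0^T(\alpha^2+\beta^2)\,dt\le C .
$$

By (11), $G$ and $\theta$ are bounded in $L^2L^\infty$, so $J\le C$ by (8). The remaining bounds follow from $P=R\varrho\theta$ and $v_y=JG+P$. ∎

## 4. A linear lemma

Let $V$ be $H^1_0(I)$ or $H^1(I)$. We consider the equation $\varrho u_t=(au_y+F)_y+f$ in the weak form

$$
\int\varrho u_t\phi+\int(au_y+F)\phi'=\int f\phi\qquad\text{for all }\phi\in V\text{ and a.e. }t. \tag{12}
$$

For $V=H^1$, this includes the condition $au_y+F=0$ at both ends. Write

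$$
[u]_T=\|\sqrt\varrho\,u_t\|_{L^\infty(0,T;L^2)}+\|u_t\|_{L^2(0,T;H^1)} .
$$

**Lemma 4.** *Let $a\in\mathcal B$ with $\inf a>0$, let $F,f\in\mathcal A$, and let $u_0\in V$. Suppose that, for some $g\in L^2$,*

$$
\int\sqrt\varrho\,g\phi+\int\big(a(0)u_0'+F(0)\big)\phi'=\int f(0)\phi\qquad\text{for all }\phi\in V. \tag{13}
$$

*Then (12) has a unique solution $u\in H^1(0,T;V)$ with $u(0)=u_0$, and*

$$
[u]_T\le C\big(\|u_0'\|+\|g\|+\|F_t\|_{L^2L^2}+\|f_t\|_{L^2L^1}\big), \tag{14}
$$

$$
[u]_T+\|u_y\|_{\mathcal A}\le C\big(\|u_0'\|+\|g\|+\|F\|_{\mathcal A}+\|f\|_{\mathcal A}\big). \tag{15}
$$

*Here $C$ depends only on $\varrho$, $L$, and upper bounds for $T$, $1/\inf a$ and $\|a\|_{\mathcal B}$.*

*Proof.* If $u$ is the difference of two solutions, testing with $u$ gives $\sqrt\varrho\,u=0$ and $u_y=0$. Hence $u=0$ by (5).

For existence, take increasing finite-dimensional spaces $V_n$ whose union is dense in $V$, and put $\varrho_n=\varrho+1/n$. Let $u=u^n$ take values in $u_0+V_n$, start at $u_0$, and solve (12) for $\phi\in V_n$ with $\varrho_n$ in place of $\varrho$. This is a linear ODE with coefficients in $H^1(0,T)$, so $u\in H^2(0,T;V)$.

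At $t=0$, the choice $\phi=u_t(0)$ and (13) give $\int\varrho_nu_t(0)^2=\int\sqrt\varrho\,g\,u_t(0)$. Hence $\|\sqrt{\varrho_n}\,u_t(0)\|\le\|g\|$. Differentiating the equation in time and testing with $u_t$ gives

$$
\frac12\frac d{dt}\|\sqrt{\varrho_n}\,u_t\|^2+\int au_{yt}^2=-\int(a_tu_y+F_t)u_{yt}+\int f_tu_t .
$$

Bound $\|u_t\|_\infty$ by (5), and note that $\frac d{dt}\|u_y\|^2\le2\|u_y\|\|u_{yt}\|$. By Young's inequality, $Y=\|\sqrt{\varrho_n}\,u_t\|^2+\|u_y\|^2$ satisfies

$$
Y'+(\inf a)\|u_{yt}\|^2\le C\big(1+\|a_t\|_\infty^2\big)Y+C\|F_t\|^2+C\|f_t\|_1^2 .
$$

Gronwall's inequality and (5) give (14) for $u^n$, uniformly in $n$. A subsequence therefore converges weakly in $H^1(0,T;V)$. The limit starts at $u_0$, solves the linear equation (12), and satisfies (14) by weak lower semicontinuity.

Finally, the flux $\sigma=au_y+F$ satisfies $\sigma_y=\varrho u_t-f$. By (4) with $\omega=1$,

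$$
\|\sigma\|_\infty\le C\big(\|u_y\|+\|F\|+\|\sqrt\varrho\,u_t\|+\|f\|\big).
$$

Since $\|u_y\|\le\|u_0'\|+\sqrt T\,[u]_T$, this and (14) give (15). ∎

The equations for $v$ and $\theta$ are the following two cases of (12):

$$
\begin{aligned}
u=v:&\qquad V=H^1_0,\quad (a,F,f)=\big(1/J,\ -P/J,\ 0\big),\\
u=\theta:&\qquad V=H^1,\quad (a,F,f)=\big(\kappa/J,\ 0,\ v_y(v_y-P)/J\big).
\end{aligned} \tag{16}
$$

In both cases, (13) follows from the admissibility of the initial state.

## 5. Local existence and uniqueness

**Proposition 5.** *For each $K$ there is $\tau>0$ such that every $K$-admissible state is the initial value of a solution on $[0,\tau]$. Two solutions on any interval $[0,T]$ with the same admissible initial state coincide.*

*Proof.* **Existence.** We work on $[0,\tau]$ with $\tau\le1$. Constants may depend on $K$ but not on $\tau$. Let $\mathcal S_\tau$ be the closed set of pairs $(J,P)\in\mathcal B\times\mathcal A$ such that

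$$
(J,P)|_{t=0}=(J_0,P_0),\qquad \|J-J_0\|_{\mathcal B}+\|P-P_0\|_{\mathcal A}\le\frac1{2K}.
$$

On this set $J\ge1/(2K)$, so the map $J\mapsto1/J$ is bounded and Lipschitz in $\mathcal B$.

Given $(J,P)\in\mathcal S_\tau$, solve the linear problems (16), first for $v$ and then for $\theta$, with initial values $v_0$ and $\theta_0$. By (15) and the algebra property,

$$
N(v,\theta):=[v]_\tau+\|v_y\|_{\mathcal A}+[\theta]_\tau+\|\theta_y\|_{\mathcal A}\le C .
$$

Now take two pairs in $\mathcal S_\tau$. In each case of (16), the difference $u_1-u_2$ solves (12) with

$$
(a,F,f)=\big(a_1,\ (a_1-a_2)\partial_yu_2+F_1-F_2,\ f_1-f_2\big).
$$

This $F$ and $f$ vanish at $t=0$, so Lemma 4 applies with $u_0=g=0$. Using (15) first for $v_1-v_2$ and then for $\theta_1-\theta_2$, we get

$$
N(v_1-v_2,\theta_1-\theta_2)\le C\big(\|J_1-J_2\|_{\mathcal B}+\|P_1-P_2\|_{\mathcal A}\big).
$$

Define $\tilde J=J_0+\int_0^tv_y\,ds$ and $\tilde P=R\varrho\theta$. This step gains a factor $\sqrt\tau$:

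$$
\begin{aligned}
\|\tilde J-J_0\|_{\mathcal B}&\le2\sqrt\tau\,\|v_y\|_{L^\infty L^\infty},\\
\|\tilde P-P_0\|_{\mathcal A}&\le C\big(\|\theta_t\|_{L^1L^\infty}+\|\sqrt\varrho\,\theta_t\|_{L^2L^2}\big)\le C\sqrt\tau\,[\theta]_\tau .
\end{aligned}
$$

The same bounds hold for differences. So for all $\tau\le\tau(K)$, the map $(J,P)\mapsto(\tilde J,\tilde P)$ is a contraction of $\mathcal S_\tau$ into itself. Its fixed point gives a solution.

**Uniqueness.** Consider any solution on $[0,T]$ with an admissible initial state. Lemma 4, applied to (16), shows that $[v]_T+[\theta]_T<\infty$. So for some $K'$, the state at almost every time is $K'$-admissible, with $g=\sqrt\varrho\,v_t$ and $h=\sqrt\varrho\,\theta_t$. This extends to every time: the functions $J,v_y,\theta,\theta_y,G,q,v_yG$ are continuous into $L^2$, and we may take weak limits of $g,h$ in $L^2$ and of $q$ in $H^1_0$.

Suppose two such solutions agree on $[0,t_*]$ with $t_*<T$, and take $t_*$ as the initial time. Since $J_t,P_t\in L^2L^\infty$, both pairs $(J,P)$ belong to $\mathcal S_\tau$ for small $\tau$. Both are fixed points of the contraction, so the solutions agree beyond $t_*$. By continuity in time, they agree on $[0,T]$. ∎

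## 6. Proof of Theorem 2

Let $T_0>0$ be the supremum of the times $T$ for which (1)–(2) has a solution on $[0,T]$. Suppose that $T_0<\infty$, and consider a solution on $[0,T]$ with $T<T_0$. The constants below do not depend on $T$.

By Proposition 3, $J\le C$ and $\|1/J\|_{\mathcal B}\le C$. Hence (14) applies to both problems (16), on every interval $[0,t]\subset[0,T]$, with a uniform constant. Use $JG_t=v_{yt}-P_t-v_yG$ and the $L^2$ bounds on $v_y,G,P$ from Proposition 3 to estimate the source terms:

$$
\begin{aligned}
\|(P/J)_t\|&\le C\big(\|\sqrt\varrho\,\theta_t\|+\|v_y\|_\infty\big),\\
\|(v_yG)_t\|_1&\le C\big(\|v_{yt}\|+\|\sqrt\varrho\,\theta_t\|+\|v_y\|_\infty\big).
\end{aligned}
$$

Since $\|v_y\|_{L^2L^\infty}\le C$, estimate (14) gives

$$
[v]_t^2\le C+C\int_0^t[\theta]_s^2\,ds,\qquad
[\theta]_t^2\le C+C[v]_t^2+C\int_0^t[\theta]_s^2\,ds .
$$

Insert the first inequality into the second. Gronwall's inequality gives $[v]_T+[\theta]_T\le C$.

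It follows that $\|\theta\|_\infty\le C$. For almost every $t$, we also have $\|G\|_\infty\le C$ by (11), and

$$
\|q\|_\infty\le\|q_y\|_1=\|\varrho\theta_t-v_yG\|_1\le C .
$$

Hence $v_y=JG+P$ and $\theta_y=Jq/\kappa$ are uniformly bounded. So the state at almost every time is $K$-admissible, with $K$ independent of $T$.

Choose $T$ and such a time $t<T$ with $t>T_0-\tau(K)$. Restarting at $t$ by Proposition 5 extends the solution beyond $T_0$, a contradiction. Thus $T_0=\infty$. Uniqueness, $\theta\ge0$ and the finiteness of $[v]_T+[\theta]_T$ were proved in Sections 3 and 5. ∎

## 7. Proof of Theorem 1

Theorem 2 gives a global solution, and uniqueness in a class that contains the class of Theorem 1. It remains to check the regularity when $\varrho\in H^2$. Recall that $H^1(I)$ and $H^2(I)$ are Banach algebras.

From $G_y=\varrho v_t$ we get $G\in L^2H^2\cap L^\infty H^1$. Therefore $\Psi$ and $e^{\pm\Psi}$ belong to $C([0,T];H^2)$.

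Suppose that $\theta\in L^2H^k$, where $k=1$ or $2$. Then $P\in L^2H^k$, and (7) gives

$$
J\in C([0,T];H^k),\qquad J_t=v_y=JG+P\in L^2H^k .
$$

Consequently $q_y=\varrho\theta_t-v_yG\in L^2H^1$, so $\kappa\theta_y=Jq\in L^2H^k$. That is, $\theta\in L^2H^{k+1}$.

The hypothesis holds for $k=1$, and hence also for $k=2$. We conclude that

$$
J\in C([0,T];H^2),\qquad J_t\in L^2H^2,\qquad v,\theta\in L^2H^3 .
$$

Since $v_t,\theta_t\in L^2H^1$, the embedding (3) gives $v,\theta\in C([0,T];H^2)$. By continuity, the bounds $J\ge C^{-1}$ and $\theta\ge0$ hold everywhere on $[0,L]\times[0,T]$, and $v=\theta_y=0$ at both ends for every $t$. ∎
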